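\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}[1]{\mathrm{Prob}\left[#1\right]}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\mc}{\mathcal}

\title{Optimal Data-Driven Decisions Beyond Distributionally Robust Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A certificate for a data-driven decision is an upper bound on its true cost that fails with probability at most $e^{-Nr}$, where $N$ is the sample size. For a fixed problem and $N\to\infty$, distributionally robust optimization (DRO) over a Kullback-Leibler (KL) ball, possibly smoothed, is known to give the least conservative certificates. We show that the KL value remains the right target when the problem is large relative to the sample, but that DRO cannot reach it. For every way of building ambiguity sets from data without looking at the loss, there is a convex Lipschitz problem of dimension $O(N^2)$ on which all DRO solutions, at all radii, have constant regret. In contrast, a one-pass gradient method satisfies the guarantee exactly on every convex Lipschitz problem. On every data set its certificate exceeds the KL value by at most $13\max\{N^{-1/2},r^{2/3}N^{-1/3}\}$, in any dimension. This rate is optimal for $1/N\le r\le1$. Finally, for bounded convex problems that have a worst scenario, the KL value is attainable at every rate $r$ if and only if the problem is learnable. Uniform convergence is not needed.
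\end{abstract}

\section{Introduction}

We study the stochastic program
\[
z(P):=\inf_{x\in X}c(x,P),\qquad c(x,P):=\E_P[\ell(x,\xi)],
\]
where the loss takes values in $[0,1]$ and the scenario $\xi$ lies in a measurable space $\Sigma$. The distribution $P\in\mc P(\Sigma)$ is seen only through independent samples $\xi_1,\dots,\xi_N$, with empirical distribution $P_N$. A \emph{prescriptor} maps the data to a decision $\hat x\in X$ and a \emph{certificate} $\hat c\in\R$. We call it \emph{$r$-feasible} if
\begin{equation}\label{eq:feas}
\Prob{c(\hat x,P)>\hat c}\le e^{-Nr}\qquad\text{for every }P\in\mc P(\Sigma).
\end{equation}
This is the protection against the optimizer's curse proposed in \cite{VEK}, imposed here at the given sample size and with no prefactor. The rate $r>0$ may depend on $N$, so $r=\log(1/\delta)/N$ covers a fixed confidence level $1-\delta$. We ask how small $\hat c$ can be, and which methods achieve the smallest value.

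\subsection{Motivation: The KL Benchmark and the Size of the Problem}

Write $\KL(P,P')=\int\log(\mathrm dP/\mathrm dP')\,\mathrm dP$ and define
\[
\mc B_r(P):=\{P'\in\mc P(\Sigma):\KL(P,P')\le r\},\qquad
V_r(P):=\inf_{x\in X}\sup_{P'\in\mc B_r(P)}c(x,P').
\]
We call $V_r(P_N)$, the optimal value of KL-DRO, the \emph{KL benchmark}. Van Parys, Mohajerin Esfahani and Kuhn \cite{VEK} proved that it is asymptotically the least conservative certificate when $\Sigma$ is finite. Liu, Van Parys and Lam \cite{LVL} found that the KL-DRO decision can violate its certificate almost surely when $\Sigma$ is infinite. They repaired this by smoothing the ball with a Wasserstein or L\'evy-Prokhorov distance at a scale $\epsilon$, and they recovered the benchmark as $\epsilon\downarrow0$. Their aim was a nearly tightest certificate that needs little knowledge of the loss class or of the distribution.

These results fix the problem and let $N$ grow. The finite-sample bound for L\'evy-Prokhorov smoothing in \cite{LVL} has the prefactor $(8/\epsilon)^{C}$, where $C$ is a covering number of $\Sigma$. It is therefore informative only when $N$ is exponential in the dimension of $\xi$. Some such dependence is natural for a method that certifies all decisions at once, but \eqref{eq:feas} concerns only the chosen decision. This leaves two questions. Is the KL benchmark attainable when the problem is large relative to the sample? If so, does some DRO formulation attain it?

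\subsection{Literature Review}

\paragraph{Optimality of DRO} The theory of \cite{VEK} was extended to dependent data in \cite{SVK}. For finite $\Sigma$, Bennouna and Van Parys \cite{BV} treated all decay speeds and showed that variance penalization is optimal at subexponential speeds. Guarantees for divergence DRO with general distributions rely on the complexity of the loss class \cite{Lam,DN,DGN}. Andrews and Chen \cite{AC} showed that every prescriptor is matched by a minimax decision over a confidence set, but that set is built from the prescriptor and the loss. Holding out data removes complexity terms \cite{LQ,SP}, at the price of dividing the sample between choosing and certifying. Bounding the conservatism of the method of \cite{SP} is left open there.

\paragraph{Learning without uniform convergence} Convex Lipschitz problems can be learned in any dimension, although sample average approximation (SAA) may overfit on them \cite{SSSS,Feldman,BL}. Online-to-batch conversion \cite{CCG} and the validation of stochastic approximation \cite{LNS} give dimension-free certificates. Their margins come from sub-Gaussian concentration bounds and do not reach the KL benchmark. Stochastic gradient methods for DRO objectives are analyzed in \cite{LCDS}, without the requirement \eqref{eq:feas}. For a single mean, betting martingales give finite-sample bounds \cite{WR,OJ} that are closely tied to the dual of the KL problem \cite{HT}. We build on ideas from all these lines of work and indicate below where each enters.

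\section{Main Contributions}

We use the following terms. Let $\ell^\infty(x):=\sup_{\xi\in\Sigma}\ell(x,\xi)$.

\begin{definition}[Problem classes]
A problem is \emph{convex} if $X$ is a nonempty convex subset of a real vector space and every $\ell(\cdot,\xi)$ is convex. A convex problem is \emph{Lipschitz} if $X$ is a closed subset of the unit ball of a separable Hilbert space and every $\ell(\cdot,\xi)$ is $1$-Lipschitz. A \emph{worst scenario} is a point $\xi_\infty\in\Sigma$ with $\ell(\cdot,\xi_\infty)=\ell^\infty$.
\end{definition}

Other bounds on the range, radius and Lipschitz constant follow by rescaling. Throughout, losses, decision rules and subgradient selections are taken to be measurable. Set
\[
\Delta:=\max\{N^{-1/2},\,r^{2/3}N^{-1/3}\}.
\]

\begin{itemize}[leftmargin=1em]
\item \textbf{The benchmark cannot be beaten.} On every Lipschitz problem and under every $P$, any feasible certificate is at least $V_r(P)-O(N^{-1/2})$, with universal constants (Theorem \ref{thm:lower}).

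\item \textbf{No DRO formulation reaches it.} For any loss-independent ambiguity sets there is a Lipschitz problem, of dimension polynomial in $N$, on which every DRO solution has regret at least $1/15$. This holds for all radii simultaneously (Theorem \ref{thm:dro}).

\item \textbf{A one-pass method does.} We give an $r$-feasible prescriptor with $\hat c\le V_r(P_N)+13\Delta$ for every Lipschitz problem and every data set (Theorem \ref{thm:upper}). The excess $\Delta$ is optimal up to a constant for $1/N\le r\le1$ (Theorem \ref{thm:sharp}). Neither the dimension of $x$ nor the size of $\Sigma$ enters.

\item \textbf{Learnability is the exact condition.} A convex problem with a worst scenario admits prescriptors that attain the benchmark at every rate if and only if it is learnable (Theorem \ref{thm:learn}).
\end{itemize}

All proofs are in the appendix.

\section{The KL Benchmark at Finite Sample Sizes}\label{sec:lower}

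We first confirm that $V_r$ is the right target at every $N$.

\begin{theorem}[Finite-sample lower bound]\label{thm:lower}
Let $(\hat x,\hat c)$ be $r$-feasible, let the data be drawn from $P$, and let $0\le t\le\sqrt{r/2}$. For every $P'\in\mc B_r(P)$,
\begin{equation}\label{eq:transfer}
\Prob{\hat c<c(\hat x,P')-t}\le e^{-Nt^2/3}.
\end{equation}
If the problem is Lipschitz, or is convex and has a worst scenario, then also
\begin{equation}\label{eq:lowerV}
\Prob{\hat c<V_r(P)-t}\le e^{-Nt^2/3}.
\end{equation}
\end{theorem}

The proof is a change of measure of the kind used for strong converses in hypothesis testing \cite{HK}. Inequality \eqref{eq:transfer} says that a feasible certificate must cover its own decision under each distribution in the ball. We use this form again in Section \ref{sec:sharp}.

\section{Failure of Every DRO Formulation}\label{sec:dro}

\begin{definition}[DRO formulation]
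A \emph{DRO formulation} assigns to each data sequence in $\Sigma^N$ a family $\mathfrak A$ of nonempty subsets of $\mc P(\Sigma)$ that is totally ordered by inclusion. The assignment does not depend on the loss. A \emph{DRO solution} is any minimizer of $x\mapsto\sup_{Q\in\mc A}c(x,Q)$ for any $\mc A\in\mathfrak A$.
\end{definition}

The family $\mathfrak A$ stands for the balls of all radii. The definition covers SAA, moment sets, $f$-divergence, Wasserstein and kernel balls, and the smoothed balls of \cite{LVL} for any given smoothing parameter.

\begin{theorem}[Failure of DRO]\label{thm:dro}
There is a universal constant $C$ with the following property. Let $\Sigma$ be finite with $\log|\Sigma|\ge CN^2\log(2N)$. For every DRO formulation there are a Lipschitz problem with $X\subset\R^{1300N^2}$ and a distribution $P$ such that, with probability at least $0.99$, every DRO solution $\hat x$ satisfies
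\[
c(\hat x,P)\ge z(P)+\tfrac1{15}.
\]
\end{theorem}

One may take $\Sigma=\{0,1\}^d$ with $d=O(N^2\log(2N))$, and the loss is then $1$-Lipschitz in $\xi$ as well. Since all radii fail together, tuning the radius does not help, even with knowledge of $P$. Pinsker's inequality gives $V_r(P)\le z(P)+\sqrt{r/2}$. So for small $r$, any certificate attached to a DRO solution is either invalid or far above the benchmark. There is no conflict with \cite{VEK,LVL}, because the problem here grows with $N$.

The construction uses nearly orthogonal vectors, as in Feldman's example for SAA \cite{Feldman}. Two further steps are needed to handle arbitrary ambiguity sets. We place a large loss outside the support of $P$, which forces the worst-case distribution to ignore the unobserved part of the support. We then offer many independent ways to overfit, with rewards at widely separated scales. Weights on $N$ data points can block at most $N$ of them.

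The theorem does not cover ambiguity sets designed for a given loss, and by \cite{AC} it cannot. Nor does it cover objectives with an added regularizer in $x$.

\section{Recovering Efficiency through Sequential Certificates}\label{sec:seq}

\subsection{The Prescriptor}

For $\lambda>0$ and $t<\mu+\lambda$, define
\[
h_{\mu,\lambda}(t):=\mu-\lambda\log\Big(1+\frac{\mu-t}{\lambda}\Big).
\]
This is the integrand in the dual of KL-DRO (Lemma \ref{lem:dual}). Its exponential is also a betting payoff (Lemma \ref{lem:mart}). The losses incurred while minimizing the dual online can therefore serve as the certificate, and no data are held out.

Consider a Lipschitz problem. The functions $\ell(\cdot,\xi)$ and $\ell^\infty$ extend to convex $1$-Lipschitz functions on the whole space, so they have subgradients of norm at most one on $X$. Let $\Pi$ denote metric projection and put
\[
a:=\frac\Delta r,\qquad J:=\Big\lceil\frac{\sqrt r}\Delta\Big\rceil,\qquad
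\gamma:=\min\Big\{\frac1{\sqrt N},\frac{a^2}{3(1+a)}\Big\}.
\]
For each $\lambda\in\{2a,3a,\dots,(J+1)a\}$, start from $x_1=\Pi_X(0)$ and $\nu_1=0$. For $i=1,\dots,N$, compute
\begin{align*}
\mu_i&=\max\{\nu_i,\ \ell^\infty(x_i)+a-\lambda\},&
w_i&=\frac\lambda{\lambda+\mu_i-\ell(x_i,\xi_i)},\\
s_i&=(1-w_i)_+\,\mathbf 1\{\mu_i>\nu_i\},&
x_{i+1}&=\Pi_X\big(x_i-\gamma(w_ig_i+s_ig_i^\infty)\big),\\
\nu_{i+1}&=\Pi_{[0,1]}\big(\nu_i-\gamma(1-w_i-s_i)\big),
\end{align*}
where $g_i$ and $g_i^\infty$ are such subgradients of $\ell(\cdot,\xi_i)$ and $\ell^\infty$ at $x_i$. The run produces
\[
\hat x_\lambda=\frac1N\sum_{i=1}^Nx_i,\qquad
\hat c_\lambda=\frac1N\sum_{i=1}^Nh_{\mu_i,\lambda}\big(\ell(x_i,\xi_i)\big)+\lambda\Big(r+\frac{\log J}N\Big).
\]
The \emph{sequential prescriptor} $(\hat x,\hat c)$ is the pair with the smallest $\hat c_\lambda$.

The runs share one pass over the data, and there are at most $\lceil\sqrt{\log(1/\delta)}\,\rceil$ of them when $\delta=e^{-Nr}$. The method needs an oracle for $\ell^\infty$, a function that also appears in the dual of KL-DRO. The term $s_i$ avoids projecting onto the epigraph of $\ell^\infty$, in the spirit of the reduction in \cite{CO}.

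\subsection{Feasibility and Efficiency}

\begin{theorem}[Dimension-free efficiency]\label{thm:upper}
For every Lipschitz problem, every $N\ge1$ and every $r>0$, the sequential prescriptor is $r$-feasible. For every data sequence it satisfies
\[
\hat c\le V_r(P_N)+13\Delta.
\]
\end{theorem}

The difficulty is that the weights $w_i$ can be as large as $1+1/a$, and the usual gradient bound would then give a slower rate. We compare each run with a dual solution whose multiplier is slightly smaller than $\lambda$. This produces a negative term that cancels the excess of the squared gradients.

\begin{corollary}[Comparison with other certificates]\label{cor:compare}
In the setting of Theorem \ref{thm:upper}:
\begin{enumerate}[label=(\roman*)]
\item For every $P$ and every $r$-feasible prescriptor $(\hat x',\hat c')$ with $\hat c'\ge0$,
\[
\E[\hat c]\le\E[\hat c']+15\Delta+e^{-Nr}.
\]
\item For every data sequence,
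\[
\hat c\le\inf_{x\in X}\Big\{c(x,P_N)+\sqrt{2r\,\mathrm{Var}_{P_N}[\ell(x,\xi)]}\Big\}+r+13\Delta.
\]
\end{enumerate}
\end{corollary}

Part (i) holds for each problem and each distribution, even against a competitor designed for that pair. In part (ii), the remainder is $o(\sqrt r)$ whenever $r\to0$ and $Nr\to\infty$. Thus the variance penalty that is optimal for finite $\Sigma$ \cite{BV} is attained with its exact constant, for general distributions and in any dimension.

The prescriptor also fits the format of \cite{LVL}. Averaging $(\hat x_\lambda,\hat c_\lambda)$ over all orderings of the data makes it a function of $P_N$, and Theorem \ref{thm:upper} is preserved by Jensen's inequality. The predictor $x\mapsto\hat c+\|x-\hat x\|$, a device from \cite{BV}, then bounds $c(x,P)$ for all $x$ at once and is minimized at $\hat x$.

\subsection{Sharpness of the Excess}\label{sec:sharp}

\begin{theorem}[Optimality of the rate]\label{thm:sharp}
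There is a universal constant $\kappa_0>0$ with the following property. Whenever $1/N\le r\le1$, there is a Lipschitz problem of dimension $O(N)$, with losses affine in $x$, such that every $r$-feasible prescriptor satisfies, for some $P$,
\[
\Prob{\hat c\ge\max\{V_r(P),V_r(P_N)\}+\kappa_0\Delta}\ge\tfrac14.
\]
\end{theorem}

The least excess that can be guaranteed on all Lipschitz problems is therefore of order $\Delta$. It changes form at $r=N^{-1/4}$. Beyond that point the KL ball can put substantial weight on scenarios too rare to be learned, and by \eqref{eq:transfer} a feasible certificate must pay for them.

\section{Efficiency and Learnability}\label{sec:learn}

We now drop all assumptions on the geometry of $X$.

\begin{definition}[Learnability and attainability]
A problem is \emph{learnable} if there are maps $A_m:\Sigma^m\to X$ with
\[
\sup_P\big\{\E[c(A_m(\xi_1,\dots,\xi_m),P)]-z(P)\big\}\to0\qquad(m\to\infty).
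\]
The benchmark is \emph{attainable at rate $r$} if there are $r$-feasible prescriptors, one for each $N$, and numbers $\varepsilon_N\to0$ such that $\hat c\le V_r(P_N)+\varepsilon_N$ for every data sequence.
\end{definition}

\begin{theorem}[Characterization of attainability]\label{thm:learn}
A convex problem with a worst scenario is learnable if and only if the benchmark is attainable at every rate $r>0$.
\end{theorem}

Learnability asks only for a good decision on average. The theorem upgrades it to a decision whose certificate has exponential confidence and is asymptotically least conservative, by Theorem \ref{thm:lower}. The proof turns a learner into a sample compression scheme \cite{LW} through a minimax argument, following the approach of \cite{DMY}. If $A_m$ has excess risk at most $\epsilon$, it gives an excess of $O_r(\epsilon)$ once $N/\log(N+1)\ge C_rm\epsilon^{-5}$. We claim neither that this sample size is sharp nor that the construction is computationally efficient.

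A worst scenario exists, for example, when the loss is increasing in $\xi$ on a box. Without one, learnability is still necessary. It is sufficient if the problem stays learnable after adding a scenario with loss $\ell^\infty$, since this leaves $V_r(P_N)$ unchanged by Lemma \ref{lem:dual}. Nonconvex losses are covered if decisions may be lotteries evaluated by their expected cost.

\appendix

\section{Supporting Lemmas}\label{sec:lemmas}

Write $Pf=\int f\,\mathrm dP$. The \emph{density} of $P'$ with respect to $P$ means the density $w$ of its absolutely continuous part. Thus $Pw\le1$ and $\KL(P,P')=-P\log w$. Pinsker's inequality gives $|P'f-Pf|\le\sqrt{r/2}$ for $f:\Sigma\to[0,1]$ and $P'\in\mc B_r(P)$.

Let $\psi(w):=w-1-\log w\ge0$. Elementary calculus gives
\begin{equation}\label{eq:fenchel}
h_{\mu,\lambda}(t)=\max_{w>0}\{wt+(1-w)\mu-\lambda\psi(w)\},\quad\text{attained at }w=\frac\lambda{\lambda+\mu-t}.
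\end{equation}
Hence $h_{\mu,\lambda}(t)\ge t$, and $h$ is nonincreasing in $\lambda$. At the maximizing $w$ we have $\partial_th=w$ and $\partial_\mu h=1-w$. Integrating $\psi'(u)=(u-1)/u$ from $1$ to $w$ gives
\begin{equation}\label{eq:psi}
(w-1)^2\le2\max\{w,1\}\,\psi(w).
\end{equation}

We use the minimax theorem of \cite{Fan} in the following form. Let $A$ be a compact convex subset of a Hausdorff topological vector space and let $B$ be convex. If $F:A\times B\to\R$ is lower semicontinuous and convex in its first argument and concave in its second, then $\min_A\sup_BF=\sup_B\min_AF$.

The first lemma is essentially known \cite{HT,VEK,LVL}. We prove it because we need the bounds on the multipliers.

\begin{lemma}[Duality]\label{lem:dual}
For $f:\Sigma\to[0,1]$ and $r>0$,
\[
\sup_{P'\in\mc B_r(P)}P'f=\inf\big\{Ph_{\mu,\lambda}(f)+\lambda r:\ \lambda>0,\ \mu+\lambda>\sup f\big\}.
\]
The infimum is unchanged if we also require $\mu\in[0,1]$ and $\lambda\le r^{-1/2}$.
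\end{lemma}

\begin{lemma}[Least favorable distributions]\label{lem:minimax}
If the problem is Lipschitz, or is convex and has a worst scenario, then $V_r(P)=\sup_{P'\in\mc B_r(P)}z(P')$.
\end{lemma}

\begin{lemma}[Betting inequality]\label{lem:mart}
Fix $\lambda>0$. For $i\le n$, let $(x_i,\mu_i)$ be a function of $\xi_1,\dots,\xi_{i-1}$ with $\mu_i+\lambda>\ell^\infty(x_i)$. Then
\[
\E\exp\Big(\frac1\lambda\sum_{i=1}^n\big[c(x_i,P)-h_{\mu_i,\lambda}(\ell(x_i,\xi_i))\big]\Big)\le1.
\]
\end{lemma}

\begin{lemma}[R\'enyi divergence along a mixture]\label{lem:renyi}
Let $P'\in\mc B_r(P)$ have density $w$, let $0<s\le1$, and put $v=(1-s)w+s$ and $\alpha=s/2$. Then $Pv^{-\alpha}\le\exp(\alpha(1-s/2)r)$.
\end{lemma}

\section{Proofs}

\subsection{Proofs for Section \ref{sec:lemmas}}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $P'\in\mc B_r(P)$ have density $w$. Since $P\psi(w)\le Pw-1+r$, formula \eqref{eq:fenchel} gives
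\[
Ph_{\mu,\lambda}(f)+\lambda r\ge P[wf]+(1-Pw)(\mu+\lambda)\ge P'f.
\]

For the converse, let $u=\sup f$. For $\eta>u$ put $d(\eta)=P\log(\eta-f)+\log P[(\eta-f)^{-1}]$. This function is continuous and tends to $0$ as $\eta\to\infty$. When $d(\eta)\le r$, define
\[
\lambda=\exp(P\log(\eta-f)-r),\qquad\mu=\eta-\lambda,\qquad w=\lambda/(\eta-f).
\]
Then $Pw=e^{d(\eta)-r}\le1$ and $-P\log w=r$, and the dual objective equals $\mu$. For any $\zeta\in\Sigma$, the distribution $P'=wP+(1-Pw)\delta_\zeta$ lies in $\mc B_r(P)$ and satisfies
\[
\mu-P'f=(1-e^{d(\eta)-r})(\eta-f(\zeta)).
\]
If $d(\eta)=r$ for some $\eta$, this gap vanishes. Otherwise $d<r$ on $(u,\infty)$, and the gap tends to zero as $\eta\downarrow u$ and $f(\zeta)\to u$.

Since $h_{\mu,\lambda}(f)\ge f$, Pinsker's inequality shows that every nearly optimal pair has $\lambda r\le\sqrt r$. Projecting $\mu$ onto $[0,1]$ preserves the constraint. It does not increase $h$, because $\partial_\mu h_{\mu,\lambda}(t)$ has the sign of $\mu-t$.
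\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minimax}]
Only ``$\le$'' needs proof. In a Lipschitz problem, $X$ is weakly compact and $c(\cdot,P')$ is weakly lower semicontinuous, so the minimax theorem applies directly.

Now suppose there is a worst scenario. For $W\ge1$ let
\[
\mc W=\{w\in L^2(P):0\le w\le W,\ Pw\le1,\ -P\log w\le r+1/W\}.
\]
This set is convex, bounded and, by Fatou's lemma, closed. It is therefore weakly compact. Put $P_w=wP+(1-Pw)\delta_{\xi_\infty}$.

Let $P'\in\mc B_r(P)$ have density $w$, and let $w'=\min\{w,W\}$. Then $w'\in\mc W$, because $\log(w/w')\le w/W$. Also $c(x,P')\le c(x,P_{w'})$ for all $x$. The minimax theorem, with $\mc W$ as the compact set, gives $V_r(P)\le\sup_{w\in\mc W}z(P_w)$. With $s=1/(1+rW)$, the mixture $(1-s)P_w+sP$ lies in $\mc B_r(P)$, and its optimal value is at least $z(P_w)-s$. Let $W\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
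Put $y_i=(\mu_i-c(x_i,P))/\lambda$. The $i$th factor of the exponential equals $e^{-y_i}\big(1+(\mu_i-\ell(x_i,\xi_i))/\lambda\big)$. It is positive, and its conditional mean given the past is $e^{-y_i}(1+y_i)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renyi}]
Regard $\phi(w)=(v^{-\alpha}-1)/\alpha+v-1$ as a function of the scalar $w>0$. Then $\phi(1)=0$ and $\phi'(w)=(1-s)(1-v^{-1-\alpha})$. Note that $(1-s)(1+\alpha)\le1-s/2$.

If $w\ge1$, then $1\le v\le w$, and Bernoulli's inequality gives
\[
\phi'(w)\le(1-s)(1+\alpha)(1-1/v)\le(1-s/2)\psi'(w).
\]
If $w\le1$, then $v\ge w^{1-s}$, so $v^{-1-\alpha}\le1/w$ and $-\phi'(w)\le-(1-s/2)\psi'(w)$. In both cases $\phi(w)\le(1-s/2)\psi(w)$. Integrating against $P$ gives
\[
\frac{Pv^{-\alpha}-1}\alpha\le(1-s/2)r+\frac s2(Pw-1)\le(1-s/2)r,
\]
and the claim follows from $1+y\le e^y$.
\end{proof}

\subsection{Proofs in Section \ref{sec:lower}}

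\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $t>0$. Put $s=t/\sqrt{r/2}$ and $P_s=(1-s)P'+sP$. By Pinsker's inequality, $c(x,P_s)\ge c(x,P')-t$ for all $x$. So the event in \eqref{eq:transfer} is contained in $E=\{\hat c<c(\hat x,P_s)\}$.

Take $v$ and $\alpha$ from Lemma \ref{lem:renyi}, and let $L=\prod_iv(\xi_i)$. Feasibility under $P_s$ gives $\E[\mathbf 1_EL]\le P_s^{\otimes N}(E)\le e^{-Nr}$. By H\"older's inequality and the lemma,
\[
\Prob{E}\le\E[\mathbf 1_EL]^{\frac\alpha{1+\alpha}}\,\E[L^{-\alpha}]^{\frac1{1+\alpha}}
\le\exp\Big(-\frac\alpha{1+\alpha}\cdot\frac{Nrs}2\Big)\le e^{-Nrs^2/6}=e^{-Nt^2/3}.
\]
For \eqref{eq:lowerV}, use $c(\hat x,P')\ge z(P')$, and let $z(P')$ increase to $V_r(P)$ by Lemma \ref{lem:minimax}.
\end{proof}

\subsection{Proofs in Section \ref{sec:dro}}

\begin{proof}[Proof of Theorem \ref{thm:dro}]
Replacing each ambiguity set by its closed convex hull changes neither the objectives nor the ordering. So we assume that the sets are compact and convex. Put
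\[
K=10N,\qquad B=12K^{3/2},\qquad\epsilon_i=B^{-i}\ \ (1\le i\le K),\qquad\tau=1/\lceil48KB^K\rceil.
\]

\emph{Step 1: a polytope on which overfitting is rewarded.}
Choose unit vectors $\omega_T\in\R^{12K}$, indexed by $T\subseteq[K]=\{1,\dots,K\}$, with pairwise inner products at most $1/2$. Normalized random sign vectors work by Hoeffding's inequality, since $4^Ke^{-12K/8}<1$. Let
\[
v_T=\frac1{\sqrt2}\Big(\omega_T,\frac{\mathbf 1_{[K]\setminus T}}{\sqrt K}\Big)\in\R^{13K},\qquad
Y=\operatorname{conv}\{v_T\},\qquad Y_j=\operatorname{conv}\{v_T:j\in T\}.
\]
The polytope $Y$ lies in the unit ball. Let $d_j(y)\in[0,2]$ be the distance from $y\in Y$ to $Y_j$. It is convex and $1$-Lipschitz. Let $\beta_j(y)$ be $\sqrt{2K}$ times coordinate $12K+j$ of $y$. For any convex combination $y=\sum_{T'}\alpha_{T'}v_{T'}$ we have $\beta_j(y)=\sum_{T'\not\ni j}\alpha_{T'}$. Projecting on coordinate $12K+j$, and on the direction $(\omega_T,0)$, gives respectively
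\begin{equation}\label{eq:dist}
d_j(y)\ge\frac{\beta_j(y)}{\sqrt{2K}},\qquad d_j(v_T)\ge\frac1{2\sqrt2}\quad(j\notin T).
\end{equation}

For $\epsilon>0$ and $q\in\R_+^K$ consider $G_{\epsilon,q}(y)=\sum_j[q_jd_j(y)-\epsilon\beta_j(y)]$. Suppose that no $q_j$ lies in the open interval
\[
I(\epsilon)=\big(\epsilon/(4K),\ 2\sqrt{2K}\,\epsilon\big).
\]
We claim that $v_T$, with $T=\{j:q_j\ge2\sqrt{2K}\epsilon\}$, is the unique minimizer of $G_{\epsilon,q}$ on $Y$. Use \eqref{eq:dist} for $j\in T$, and use $\|y-v_T\|\le2(1-\alpha_T)$ for $j\notin T$. This gives
\begin{align*}
G_{\epsilon,q}(y)-G_{\epsilon,q}(v_T)
&\ge\epsilon\sum_{j\in T}\beta_j(y)+\epsilon\sum_{j\notin T}(1-\beta_j(y))-2(1-\alpha_T)\sum_{j\notin T}q_j\\
&\ge\epsilon\sum_{T'}\alpha_{T'}|T\triangle T'|-\frac\epsilon2(1-\alpha_T)\ \ge\ \frac\epsilon2(1-\alpha_T),
\end{align*}
which proves the claim.

\emph{Step 2: the problem.}
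Let $X=K^{-1/2}Y^K$, which lies in the unit ball of $\R^{13K^2}$, and write $x=K^{-1/2}(y^1,\dots,y^K)$. Let $H=\{\zeta_1,\dots,\zeta_K\}\subset\Sigma$ consist of distinct points, to be chosen in Step 3, and let $P$ be uniform on $H$. Define
\[
\rho(x)=\frac1{4K}\sum_{i=1}^K\epsilon_i\sum_{j=1}^K(1-\beta_j(y^i)),\qquad
\ell(x,\xi)=\rho(x)+\begin{cases}\frac1{4K}\sum_{i=1}^Kd_j(y^i),&\xi=\zeta_j,\\[2pt]\frac34,&\xi\notin H.\end{cases}
\]
We have $0\le\rho\le1/(4(B-1))<10^{-3}$, so $\ell\in[0,1]$. The loss is convex. The function $\epsilon_i\sum_j\beta_j$ has Lipschitz constant $\sqrt2K\epsilon_i\le1$, so by the Cauchy-Schwarz inequality the loss is $1$-Lipschitz in $x$. Taking every $y^i=v_{[K]}$ shows that $z(P)<10^{-3}$.

\emph{Step 3: choosing $H$.}
Fix a data sequence and let $S$ be the set of observed points. Let $\Gamma=\tau\mathbb Z\cap[0,1]$. For $u\in\Gamma^S$ put
\[
\Phi_u(Q)=\tfrac34Q(\Sigma\setminus S)+\sum_{\xi\in S}u_\xi Q(\{\xi\}).
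\]
For $\theta\in\Gamma$, the sets $\{Q\in\mc A:\Phi_u(Q)\ge\theta\}$, $\mc A\in\mathfrak A$, are compact and nested. If any of them is nonempty, choose $Q_{u,\theta}$ in the intersection of the nonempty ones. This defines at most $(1+1/\tau)^{N+1}$ distributions, and they depend only on the data.

Now draw $(\zeta_1,\dots,\zeta_K)$ uniformly among tuples of distinct points, and draw the data from $P$. Given the data, $H\setminus S$ is a uniformly random subset of $\Sigma\setminus S$ of size $K-|S|$. Hence $\E[Q_{u,\theta}(H\setminus S)\mid\text{data}]\le K/|\Sigma|$. By Markov's inequality and a union bound, the event
\begin{equation}\label{eq:probes}
Q_{u,\theta}(H\setminus S)\le\tau\quad\text{for all the chosen }Q_{u,\theta}
\end{equation}
has probability at least $0.99$ once $|\Sigma|\ge100K(1+1/\tau)^{N+1}/\tau$. The logarithm of this threshold is $O(N^2\log(2N))$. Fix $H$ for which \eqref{eq:probes} has probability at least $0.99$, and assume from now on that it holds.

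\emph{Step 4: the worst case ignores the unobserved support.}
Let $\hat x=K^{-1/2}(\hat y^1,\dots,\hat y^K)$ be a DRO solution for $\mc A\in\mathfrak A$. By the minimax theorem there is $Q^*\in\mc A$ such that $\hat x$ minimizes $c(\cdot,Q^*)$ and $Q^*$ maximizes $c(\hat x,\cdot)$ over $\mc A$. Put $b=\ell(\hat x,\cdot)-\rho(\hat x)$. This function equals $3/4$ outside $H$ and lies in $[0,1/2]$ on $H$.

Let $u$ be $b|_S$ rounded down to $\Gamma$, and let $\theta$ be $\Phi_u(Q^*)$ rounded down to $\Gamma$. Then $Q_{u,\theta}$ is defined and belongs to $\mc A$. Therefore
\[
\Phi_u(Q^*)+\tau-\tfrac14Q^*(H\setminus S)\ \ge\ Q^*b\ \ge\ Q_{u,\theta}b\ \ge\ \Phi_u(Q_{u,\theta})-\tfrac34Q_{u,\theta}(H\setminus S)\ \ge\ \Phi_u(Q^*)-2\tau.
\]
It follows that $Q^*(H\setminus S)\le12\tau\le\epsilon_K/(4K)$.

\emph{Step 5: most components overfit.}
Put $q_j=Q^*(\{\zeta_j\})$. Up to an additive constant, $c(x,Q^*)=\frac1{4K}\sum_iG_{\epsilon_i,q}(y^i)$. So each $\hat y^i$ minimizes $G_{\epsilon_i,q}$ on $Y$.

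The intervals $I(\epsilon_i)$ are disjoint, because $B\ge8\sqrt2K^{3/2}$. By Step 4, $q_j$ lies below all of them when $\zeta_j\notin S$. Since $|S|\le N$, at least $K-N$ of the intervals contain no $q_j$. For each such index $i$, Step 1 gives $\hat y^i=v_T$ with $T\subseteq\{j:\zeta_j\in S\}$, and hence $|T|\le N$. By \eqref{eq:dist},
\[
c(\hat x,P)\ge\frac14\Big(\frac{K-N}K\Big)^2\frac1{2\sqrt2}>0.071>z(P)+\frac1{15}.\qedhere
\]
\end{proof}

\subsection{Proofs in Section \ref{sec:seq}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Feasibility.} In each run, $(x_i,\mu_i)$ depends only on earlier samples, and $\mu_i+\lambda\ge\ell^\infty(x_i)+a$. By convexity, $c(\hat x_\lambda,P)\le\frac1N\sum_ic(x_i,P)$. Lemma \ref{lem:mart} and Markov's inequality give $\Prob{c(\hat x_\lambda,P)>\hat c_\lambda}\le e^{-Nr}/J$. A union bound over the $J$ runs proves \eqref{eq:feas}.

\emph{Efficiency.} Fix $x\in X$, $\mu\in[0,1]$ and $\lambda_0\in(0,r^{-1/2}]$ with $\mu+\lambda_0>\ell^\infty(x)$. Since $r^{-1/2}/a\le J$, some run has $\lambda\in[\lambda_0+a,\lambda_0+2a]$. We analyze that run.

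The denominator of $w_i$ is at least $\max\{a,\lambda-1\}$, so $w_i\le W:=1+1/a$. Define the convex functions
\[
L_i(y,\nu)=w_i\ell(y,\xi_i)+(1-w_i)\nu,\qquad
\tilde L_i(y,\nu)=L_i(y,\nu)+s_i\big(\ell^\infty(y)+a-\lambda-\nu\big).
\]
They satisfy
\begin{equation}\label{eq:surrogate}
L_i(x_i,\mu_i)\le\tilde L_i(x_i,\nu_i),\qquad\tilde L_i(x,\mu)\le L_i(x,\mu).
\end{equation}
The first inequality is an equality if $\mu_i=\nu_i$. Otherwise the difference of its two sides is $(s_i-1+w_i)(\mu_i-\nu_i)\ge0$. The second holds because $\ell^\infty(x)+a-\lambda\le\mu$.

The iteration is projected subgradient descent for the $\tilde L_i$ on $X\times[0,1]$, with subgradients $G_i=(w_ig_i+s_ig_i^\infty,\,1-w_i-s_i)$. The number $t_i=w_i+s_i-1$ equals either $w_i-1$ or $0$. By \eqref{eq:psi},
\[
\|G_i\|^2\le(1+t_i)^2+t_i^2\le2+3(w_i-1)^2\le2+6W\psi(w_i).
\]
The squared distance from $(x_1,\nu_1)$ to $(x,\mu)$ is at most $2$. The standard regret bound \cite{Zink}, which holds for arbitrary convex functions, therefore gives
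\begin{equation}\label{eq:regret}
\sum_i\big[\tilde L_i(x_i,\nu_i)-\tilde L_i(x,\mu)\big]\le\frac1\gamma+\frac\gamma2\sum_i\|G_i\|^2\le\frac1\gamma+\gamma N+a\sum_i\psi(w_i).
\end{equation}
The last step uses $3\gamma W\le a$.

Now apply \eqref{eq:fenchel} with equality, then \eqref{eq:surrogate} and \eqref{eq:regret}, and then $\lambda-a\ge\lambda_0$ with \eqref{eq:fenchel} again:
\begin{align*}
\sum_ih_{\mu_i,\lambda}(\ell(x_i,\xi_i))
&=\sum_i\big[L_i(x_i,\mu_i)-\lambda\psi(w_i)\big]\\
&\le\sum_i\big[L_i(x,\mu)-(\lambda-a)\psi(w_i)\big]+\frac1\gamma+\gamma N\\
&\le\sum_ih_{\mu,\lambda_0}(\ell(x,\xi_i))+\frac1\gamma+\gamma N.
\end{align*}
By the choice of $\gamma$ and $\lambda$, it follows that
\[
\hat c\le P_Nh_{\mu,\lambda_0}(\ell(x,\cdot))+\lambda_0r+2ar+\frac2{\sqrt N}+\frac3{a^2N}+\frac3{aN}+\frac{\lambda\log J}N.
\]

It remains to bound the error terms. We have $ar=\Delta$, $N^{-1/2}\le\Delta$, and $1/(a^2N)=r^2/(\Delta^2N)\le\Delta$. Also $1/(aN)\le\Delta^{1/2}N^{-1/2}\le\Delta$, since $N^{-1/2}\le N^{-1/4}\le\Delta^{1/2}$. The last term vanishes if $J=1$. Otherwise $y=\sqrt r/\Delta>1$, so $\lambda\le(y+2)a\le3/\sqrt r$ and $\log J\le\log(1+y)\le y$. That term is then at most $3/(N\Delta)\le3\Delta$. Altogether,
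\begin{equation}\label{eq:oracle}
\hat c\le P_Nh_{\mu,\lambda_0}(\ell(x,\cdot))+\lambda_0r+13\Delta.
\end{equation}
Take the infimum over $(x,\mu,\lambda_0)$ and apply Lemma \ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
(i) Take expectations in \eqref{eq:oracle}, and then the infimum. This gives $\E[\hat c]\le V_r(P)+13\Delta$. For $t>\sqrt{r/2}$, the event $\hat c'<V_r(P)-t$ implies $\hat c'<z(P)$, so it has probability at most $e^{-Nr}$. For $t\ge1$ it is empty. Together with \eqref{eq:lowerV}, this yields
\[
\E(V_r(P)-\hat c')_+\le\int_0^\infty e^{-Nt^2/3}\,\mathrm dt+e^{-Nr}\le2\Delta+e^{-Nr}.
\]

(ii) For $\lambda>1$ and $\mu,t\in[0,1]$, the series of the logarithm gives $h_{\mu,\lambda}(t)\le t+(\mu-t)^2/(2(\lambda-1))$. Apply Lemma \ref{lem:dual} with $\mu=c(x,P_N)$, and minimize over $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
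Let $b=2^{11}$. For an integer $n\in[1,N]$ chosen below, put $p=n/N$ and $k=bn$. Define
\[
\Sigma=\{0,1,\dots,kb,\infty\},\qquad X=\{x\in\R_+^{kb}:\|x\|\le1\},
\]
\[
\ell(x,0)=0,\qquad\ell(x,j)=1-x_j\quad(1\le j\le kb),\qquad\ell(x,\infty)=1.
\]
Split $\{1,\dots,kb\}$ into $k$ blocks of size $b$. For a set $H$ with one element in each block, let $P=(1-p)\delta_0+p\,\mathrm{Unif}(H)$ and $x_H=\mathbf 1_H/\sqrt k$. Put $\kappa=e^{-r}k^{-p/2}$.

\emph{The benchmark is small.} Let $Q$ be supported on $H\cup\{0\}$ with $Q(H)\le p$. If $Q'\in\mc B_r(Q)$ has density $w$, Jensen's inequality gives
\[
1-c(x_H,Q')\ge Q[w(1-\ell(x_H,\cdot))]\ge\exp\big(-r-\tfrac12Q(H)\log k\big)\ge\kappa.
\]
A binomial distribution whose mean is an integer has that mean as a median \cite{KB}. So $P_N(H)\le p$ with probability at least $1/2$, and surely if $p=1$. On that event,
\begin{equation}\label{eq:bench}
\max\{V_r(P),V_r(P_N)\}\le1-\kappa.
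\end{equation}

\emph{The set $H$ cannot be learned.} Draw $H$ uniformly. Given the data, its elements in the unobserved blocks remain uniform. If $R$ blocks are observed, then $\|\E[x_H\mid\text{data}]\|^2\le R/k+1/b$, and $\E R\le n$. Hence $\E\langle\hat x,x_H\rangle\le\sqrt{2/b}=1/32$. Since $\langle\hat x,x_H\rangle\ge0$, we can fix $H$ such that
\begin{equation}\label{eq:corr}
\Prob{\langle\hat x,x_H\rangle\le\tfrac14}\ge\tfrac78.
\end{equation}

\emph{Case 1: $(Nr)^{2/3}\le200b^{1/3}\sqrt N$.} Here $\Delta=O(N^{-1/2})$. Take $n=N$, so that $p=1$ and $\kappa\ge e^{-1}/\sqrt k$. By feasibility and \eqref{eq:corr}, with probability at least $7/8-e^{-1}>1/4$,
\[
\hat c\ge c(\hat x,P)=1-\frac{\langle\hat x,x_H\rangle}{\sqrt k}\ge1-\kappa+\frac{e^{-1}-1/4}{\sqrt{bN}}.
\]
With \eqref{eq:bench}, this proves the claim.

\emph{Case 2: $(Nr)^{2/3}>200b^{1/3}\sqrt N$.} Take $n=\lfloor b^{-1/3}(Nr)^{2/3}\rfloor$. Then
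\[
n\ge100\sqrt N,\qquad p\ge\tfrac12b^{-1/3}\Delta,\qquad p\sqrt k\le r\le1.
\]
Since $\log k\le\sqrt k$, we have $\kappa\ge e^{-3/2}>1/5$.

Let $P'$ put mass $\kappa(1-p)$ on $0$, mass $\kappa p/\sqrt k$ on each point of $H$, and the rest on $\infty$. This is possible because $\kappa(1-p+p\sqrt k)\le e^{-r}(1+r)\le1$. Direct computation gives
\[
\KL(P,P')=-\log\kappa-\tfrac p2\log k=r,\qquad
c(x,P')=1-\kappa+\kappa p\,(1-\langle x,x_H\rangle).
\]
On the event in \eqref{eq:corr}, $c(\hat x,P')\ge1-\kappa+3p/20$. Apply \eqref{eq:transfer} with $t=p/20\le\sqrt{r/2}$. Its exceptional probability is at most $\exp(-n^2/(1200N))<1/8$. So $\hat c\ge1-\kappa+p/10$ with probability at least $3/4$. Intersecting with \eqref{eq:bench} completes the proof.
\end{proof}

\subsection{Proofs in Section \ref{sec:learn}}

\begin{proof}[Proof of Theorem \ref{thm:learn}]
\emph{Attainability implies learnability.} Fix $r>0$ and $x\in X$. By feasibility and Pinsker's inequality, with probability at least $1-e^{-Nr}$,
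\[
c(\hat x,P)\le\hat c\le c(x,P_N)+\sqrt{r/2}+|\varepsilon_N|.
\]
Hence $\E[c(\hat x,P)]\le z(P)+\sqrt{r/2}+|\varepsilon_N|+e^{-Nr}$ for all $P$. Letting $r$ decrease to zero slowly with $N$ gives a learner. This direction does not use the worst scenario.

\emph{Learnability implies attainability.} Fix $r>0$ and $\epsilon\in(0,1)$. Choose $m$ so that $A_m$ has expected excess risk at most $\epsilon$ under every distribution. Put $\Lambda=r^{-1/2}+3\epsilon$ and $T=\lceil\Lambda^2/\epsilon^4\rceil$, and let $N>mT$.

\emph{Step 1: a feasible prescriptor.} A \emph{candidate} is a triple $(I,\mu,\lambda)$. Here $I$ is a $T\times m$ array with entries in $\{1,\dots,N,\infty\}$, while $\mu\in\epsilon\mathbb Z\cap[0,1+\epsilon]$ and $\lambda\in\epsilon\mathbb Z\cap(0,\Lambda]$. The number $M$ of candidates satisfies $M\le C_r\epsilon^{-2}(N+1)^{mT}$. The decision of a candidate is
\[
x_I=\frac1T\sum_{t=1}^TA_m(\xi_{I_{t1}},\dots,\xi_{I_{tm}}).
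\]
Call the candidate \emph{admissible} if $\mu+\lambda\ge\ell^\infty(x_I)+\epsilon$. Let $N_I\ge N-mT$ be the number of indices $i\le N$ that do not occur in $I$. An admissible candidate has the certificate
\[
\frac1{N_I}\Big\{\sum_{i\notin I}h_{\mu,\lambda}(\ell(x_I,\xi_i))+\lambda(Nr+\log M)\Big\}.
\]
Condition on the samples indexed by $I$, and apply Lemma \ref{lem:mart} to the others. The probability that the candidate is admissible and its certificate fails is at most $e^{-Nr}/M$. So the admissible candidate with the smallest certificate is $r$-feasible. The next two steps show that a good admissible candidate always exists.

\emph{Step 2: a good mixture.} Let $Z=\{\xi_1,\dots,\xi_N,\xi_\infty\}$ and $\mc L=A_m(Z^m)$, a finite set of decisions. For every distribution $Q$ on $Z$,
\[
\min_{x\in\mc L}c(x,Q)\le\E_{Q^{\otimes m}}[c(A_m,Q)]\le z(Q)+\epsilon.
\]
Let $\mc B$ be the set of distributions on $Z$ that lie in $\mc B_r(P_N)$. By the minimax theorem there is a probability vector $\pi$ on $\mc L$ such that $f=\sum_{x\in\mc L}\pi_x\ell(x,\cdot)$ satisfies
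\[
\sup_{Q\in\mc B}Qf\le\sup_{Q\in\mc B}z(Q)+\epsilon\le V_r(P_N)+\epsilon.
\]
The function $f$ is largest at $\xi_\infty$. Lemma \ref{lem:dual}, applied on $Z$, gives $\mu_0\in[0,1]$ and $\lambda_0\in(0,r^{-1/2}]$ with $\mu_0+\lambda_0>f(\xi_\infty)$ and $P_Nh_{\mu_0,\lambda_0}(f)+\lambda_0r\le V_r(P_N)+2\epsilon$.

Choose grid points $\mu\in[\mu_0,\mu_0+\epsilon]$ and $\lambda\in[\lambda_0+2\epsilon,\lambda_0+3\epsilon]$. Since $h$ is nonincreasing in $\lambda$ and $\partial_\mu h\le1$,
\[
P_Nh_{\mu,\lambda}(f)+\lambda r\le V_r(P_N)+(3+3r)\epsilon.
\]

\emph{Step 3: a sparse mixture.} Draw $T$ decisions independently from $\pi$, and let $f_T$ be the average of their loss functions. For each $\xi$ we have $\E|f_T(\xi)-f(\xi)|\le1/(2\sqrt T)$. So for some draw,
\[
P_N|f_T-f|+|f_T(\xi_\infty)-f(\xi_\infty)|\le T^{-1/2}\le\epsilon^2/\Lambda\le\epsilon.
\]
The average of these $T$ decisions is $x_I$ for some array $I$, and $\ell(x_I,\cdot)\le f_T$ by convexity. Both $f$ and $f_T$ are largest at $\xi_\infty$, so both are at most $\mu+\lambda-\epsilon$. Hence $(I,\mu,\lambda)$ is admissible. On $[0,\mu+\lambda-\epsilon]$, the function $h_{\mu,\lambda}$ is increasing with slope at most $\Lambda/\epsilon$. Therefore
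\[
P_Nh_{\mu,\lambda}(\ell(x_I,\cdot))+\lambda r\le V_r(P_N)+(4+3r)\epsilon.
\]
Since $h_{\mu,\lambda}(t)\ge t\ge0$, restoring the indices in $I$ to the sum can only increase the certificate. Thus, for every data sequence,
\[
\hat c\le\frac N{N-mT}\Big(V_r(P_N)+(4+3r)\epsilon+\frac{\Lambda\log M}N\Big).
\]
As $V_r(P_N)\le1$, the right side is at most $V_r(P_N)+O_r(\epsilon)$ once $N/\log(N+1)\ge C_rm\epsilon^{-5}$ for a large enough $C_r$. Letting $\epsilon$ decrease to zero slowly with $N$ completes the proof.
\end{proof}

\end{document}
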